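# Global existence for the Westervelt equation at large acoustic Reynolds numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Westervelt equation on bounded domains when the damping parameter $b$ is much smaller than the amplitude $\varepsilon$ of the excitation. The available global theory requires $\varepsilon$ to be at most of order $b$. We prove that, for almost every speed of sound and every $\delta>0$, the condition $\varepsilon\le b^\delta$ suffices when $b$ is small and the excitation is sufficiently regular in time. The solution remains of size $\varepsilon$ in $H^2$, uniformly in time and in $b$, and each mode loses energy at its linear viscous rate. The stability threshold exponent of the state of rest is therefore zero. The proof combines an almost invariant manifold with an almost conserved wave action for the quasilinear problem. We also establish the required Diophantine property of the eigenfrequencies.

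## 1. Introduction

The subject of this paper is the long-time behavior of solutions to
$$p_{tt}-c^2\Delta p-bc^2\Delta p_t=k(p^2)_{tt}+f \tag{1.1}$$
in a bounded cavity, for small $b>0$. For fixed $b$, small data produce global solutions. For $b=0$, arbitrarily small waves may break. This leads to the threshold problem: how fast must the amplitude $\varepsilon$ tend to zero with $b$ for the solution to stay regular and small forever?

The nonlinearity acts on the time scale $1/\varepsilon$ and the damping on the scale $1/b$. Their ratio $\varepsilon/b$ is the acoustic Reynolds number, and global existence is known when it is small. Experiments with resonators whose frequencies are not commensurate nevertheless show shock-free oscillations of very large amplitude [12, 14]. We prove that, in almost every medium, the Reynolds number may be as large as any prescribed power of $1/\varepsilon$.

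Section 2 describes the problem, earlier work, and our results. Section 3 contains the local theory. In Section 4, we construct an almost invariant manifold and show that the solution starts very close to it. Section 5 is devoted to the energy analysis transverse to this manifold. Global existence in non-resonant media follows in Section 6, and Section 7 shows that almost every medium is non-resonant.

## 2. Modeling and problem setting

Equation (1.1) is Westervelt's model [18] for the acoustic pressure $p$. The speed of sound is $c=c(x)$, the sound diffusivity is $bc^2$, and $k\in\mathbb R$ is the coefficient of nonlinearity. Let $\Omega\subset\mathbb R^n$, $n\le3$, be a bounded $C^2$ domain, and let $m=c^{-2}$ be bounded above and below by positive constants. We excite the cavity from rest by a pulse $f$ supported in $0\le t\le1$:
$$
\begin{cases}
(p-kp^2)_{tt}+Ap+bAp_t=f&\text{in }\Omega\times(0,\infty),\\
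p=0&\text{on }\partial\Omega\times(0,\infty),\\
(p,p_t)=(0,0)&\text{in }\Omega\times\{0\},
\end{cases}\tag{2.1}
$$
where $A=-c^2\Delta$. Nonzero initial data are covered by Remark 1.

The Dirichlet operator $A$ is self-adjoint in $L^2(\Omega,m\,dx)$. Let $\lambda_j=\omega_j^2$ be its eigenvalues, in nondecreasing order, and $\varphi_j$ its orthonormal eigenfunctions. We call the medium *non-resonant* if for every $r\in\mathbb N$ there are $\gamma,\tau>0$ such that
$$\Big|\sum_{j\le N}l_j\omega_j\Big|\ge\gamma N^{-\tau}\qquad\text{for all }N\ge1,\ l\in\mathbb Z^N,\ 0<|l|_1\le r. \tag{D}$$

### 2.1. Related literature

Global existence and exponential decay for fixed $b>0$ are due to Kaltenbacher and Lasiecka [9]; see also Meyer and Wilke [13]. Boudjeriou and Winkler [4] recently reduced the smallness assumption to first-order norms, again for fixed $b$. Dekkers and Rozanova-Pierrat [7] follow the dependence on the damping, and their admissible amplitude is of order $b$. Kaltenbacher and Nikolić [10] obtain estimates uniform in $b$ on short time intervals. For the breakdown of inviscid one-dimensional waves, see [11]. Temple and Young [17] use non-resonance to construct particular shock-free, time-periodic gas motions in one dimension.

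Condition (D) is a weak non-resonance condition in the sense of normal form theory. For *semilinear* Hamiltonian equations, conditions of this type yield almost global existence on tori [3] and on compact manifolds [1]. The results for quasilinear equations in higher dimensions that we know of either use special geometry, as in Delort's theorem on spheres [8], or describe the solution on the time scale of the local theory [2]. Qualitative non-resonance of Dirichlet eigenvalues is known for generic domains [16], but (D) asks for polynomial lower bounds.

### 2.2. Main contributions

Theorem 6.1 states that, in a non-resonant medium and for any $\delta>0$, pulses of size $\varepsilon\in[b,b^\delta]$ generate global solutions with
$$\|p(t)\|_{H^2}+\|p_t(t)\|_{H^1}\lesssim\varepsilon\qquad\text{for all }t\ge0.$$
The modal energies follow the linear decay law, so there are neither shock layers nor anomalous dissipation. Theorem 7.1 verifies (D) for almost every $c$, on every domain. To our knowledge, no bound of this kind was available for $\varepsilon\gg b$.

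The difficulty is that, at each time, the nonlinearity can increase the energy of high-frequency waves at a rate of order $\varepsilon\gg b$. We therefore measure these waves by their *action*, that is, energy divided by frequency. We correct the action so that the inviscid linearized flow conserves it to any prescribed order. Parabolic regularity then recovers the strong norm at the cost of a fixed power of $b$.

Several ingredients have a history. The frequency cutoff at a small negative power of $\varepsilon$ is used as in [1, 2, 3]. The manifold is obtained by the usual power series method; cf. [5]. The special role of the action norm for wave equations with rough coefficients appears in [6], and our correction follows the pattern of Nenciu's adiabatic expansion [15]. Interpolation between a small weak norm and a large strong norm is used for (1.1) in [10].

### 2.3. Notation and useful inequalities

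Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(m\,dx)$ and $B=A^{1/2}$. We denote by $V^\tau$ the Hilbert scale with norms $|q|_\tau=\|B^\tau q\|_{L^2(m\,dx)}$. Then $V^2=H^2\cap H^1_0$ is an algebra, $V^{7/4}\hookrightarrow L^\infty$, $V^{3/4}\hookrightarrow L^4$, and $j^{1/n}\lesssim\omega_j\lesssim j$. Moreover,
$$|gq|_\tau\lesssim|g|_2|q|_\tau\qquad(|\tau|\le2), \tag{2.2}$$
as follows from the cases $\tau=0,2$ by interpolation and duality. For pairs $u=(u^q,u^v)=(q,v)$, we use the spaces
$$Y^\sigma=V^{\sigma-1/2}\times V^{\sigma-3/2},\qquad W=V^2\times V^2,\qquad W_0=V^2\times V^0.$$
The norm of $Y^\sigma$ is $\|\cdot\|_\sigma$. The action space is $Y^0$, with inner product $(\cdot,\cdot)_0$, and $Y^{5/2}=V^2\times V^1$.

Let $P(q)=q+kq^2+\cdots$ be the local inverse of $p\mapsto p-kp^2$. With $q=p-kp^2$ and $v=q_t$, equation (2.1) becomes
$$u_t=X_b(u)+(0,f),\qquad X_b(u)=\big(v,\,-A(P(q)+bP'(q)v)\big). \tag{2.3}$$
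The map $X_b:W\to W_0$ is analytic near zero. Its linear part is $\mathcal A+b\mathcal D$, where
$$\mathcal Au=(v,-Aq),\qquad \mathcal Du=(0,-Av).$$

A *strong solution* satisfies $p\in H^1_{\rm loc}(V^2)\cap H^2_{\rm loc}(V^0)$, so that $u\in C(Y^{5/2})\cap H^1_{\rm loc}(W_0)$. We fix a small $\kappa>0$ such that, for $\|u\|_{5/2}\le2\kappa$, the function $P(q)$ is defined, $\frac12\le P'(q)\le2$, and the map $u\mapsto(P(q),P'(q)v)$ is bi-Lipschitz in $Y^{5/2}$.

In Sections 3–6, we fix $\delta\in(0,1)$ and an integer $r\ge61/\delta+4$. We assume that $b$ is sufficiently small and that $b\le\varepsilon\le b^\delta$. In particular,
$$\varepsilon^{r-4}\le b^{61}. \tag{2.4}$$
Constants hidden in $\lesssim$, and small constants denoted by $\theta>0$, do not depend on $b$, $\varepsilon$, or time.

## 3. Local analysis of the Westervelt equation

Throughout this section, $\sup_t|f|_0\le1$. Condition (D) is not needed here.

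**Proposition 3.1.** *If $\kappa$ is small enough, independently of $b$, then data with $\|u(t_0)\|_{5/2}\le\kappa$ have a unique strong solution on an interval $[t_0,t_0+T]$, where $T$ depends only on $b$.*

*Proof.* Given $\bar\pi$ with $\bar\pi(t_0)=p_t(t_0)$, put $\bar p=p(t_0)+\int_{t_0}^t\bar\pi$. Let $\pi$ solve
$$\pi_t+bA\pi=g:=f-A\bar p+2k\bar p\bar\pi_t+2k\bar\pi^2$$
with the same initial value. Squaring the equation gives
$$[\pi]^2:=\|\pi_t\|^2_{L^2V^0}+b^2\|\pi\|_{L^2V^2}^2+b\sup|\pi|_1^2\le2\|g\|_{L^2V^0}^2+2b|p_t(t_0)|_1^2.$$
For $[\bar\pi]\le1$, we have $|\bar p-p(t_0)|_2\le\sqrt T/b$ and $|\bar\pi^2|_0\lesssim|\bar\pi|_1^2$. Hence $\|g\|_{L^2V^0}\le C\kappa+C_b\sqrt T$, and the Lipschitz constant of $\bar\pi\mapsto g$ obeys the same bound. Banach's fixed-point theorem applies. Every strong solution lies in this ball for a short time, which proves uniqueness. ∎

The next estimate passes from the action norm to the strong norm with a polynomial loss.

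**Proposition 3.2.** *Let $u$ be a strong solution on $[t_0,t_1]$ with $\|u\|_{5/2}\le\kappa$. Let $\hat u\in H^1(t_0,t_1;W)$ satisfy $\|\hat u\|_W\lesssim\varepsilon^{1/2}$ and $\hat u_t=X_b(\hat u)+(0,f)+\rho$. Then $\bar u=u-\hat u$ satisfies*
$$\sup\|\bar u\|_{5/2}\lesssim b^{-30}\big(\|\bar u(t_0)\|_{5/2}+\sup\|\bar u\|_0+\sup\|\rho\|_{W_0}\big),$$
*with a constant independent of the interval.*

*Proof.* Set $p=P(q)$, $\pi=P'(q)v$, and $y=p+b\pi$. Then $p_t=\pi$ and $\pi_t=P'(q)(f-Ay+2k\pi^2)$. The same equations hold for $\hat u$ up to an error $O(\|\rho\|_{W_0})$ in $W_0$. With $\zeta=\|\bar u\|_{9/4}+\|\rho\|_{W_0}$, the differences satisfy
$$\bar y_t+bP'(q)A\bar y=O_{V^0}(\zeta),\qquad b\bar p_t+\bar p=\bar y+O_{V^2}(\zeta).$$
Test these equations with $A\bar y$ and $A^2\bar p$. For $\Psi=|\bar y|_1^2+\frac{b^2}8|\bar p|_2^2$, we obtain
$$\Psi'+\theta b\Psi\lesssim b^{-1}\zeta^2,\qquad \Psi\lesssim\|\bar u\|_{5/2}^2\lesssim b^{-4}\Psi.$$
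Since $\|\bar u\|_{9/4}\le\|\bar u\|_0^{1/10}\|\bar u\|_{5/2}^{9/10}$, Young's inequality gives
$$\Psi'+\tfrac\theta2b\Psi\lesssim b^{-55}\big(\|\bar u\|_0^2+\|\rho\|_{W_0}^2\big).$$
Integration completes the proof. ∎

We next consider the period of excitation.

**Proposition 3.3.** *Let $K\in\mathbb N$ and $s=3r+K$. Suppose that $f$ is supported in $[0,1]$ and $\|f\|_{C^s(\mathbb R;V^0)}\le\varepsilon$. Then there is $\tilde u$ on $[0,2]$ with $\tilde u(0)=0$ and*
$$\tilde u_t=X_b(\tilde u)+(0,f+\tilde\rho),\qquad\|\tilde u\|_{C^{K+1}W}\lesssim\varepsilon,\qquad\|\tilde\rho\|_{C^KV^0}\lesssim\varepsilon^{r+1}.$$
*The solution of (2.1) exists on $[0,1]$, where $\|u-\tilde u\|_{5/2}\lesssim b^{-30}\varepsilon^{r+1}$.*

*Proof.* Let $g\in C^\ell((-\infty,2];V^0)$ vanish for $t\le0$. Let $\mathcal Sg$ be the solution of $p_{tt}+Ap+bAp_t=g$ that vanishes for $t\le0$. The energy estimate for its time derivatives gives $\|p\|_{C^{\ell+1}V^0}\lesssim\|g\|_{C^\ell V^0}$. Now $(1+b\partial_t)Ap=g-p_{tt}$, and $(1+b\partial_t)^{-1}$ is convolution with a probability density. Therefore
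$$\|\mathcal Sg\|_{C^{\ell-1}V^2}\lesssim\|g\|_{C^\ell V^0},$$
uniformly in $b$.

Define $p^{(0)}=0$ and $p^{(i+1)}=\mathcal S\big(f+k\partial_t^2(p^{(i)})^2\big)$. By induction, $p^{(i)}=O(\varepsilon)$ and $p^{(i)}-p^{(i-1)}=O(\varepsilon^i)$ in $C^{s+2-3i}V^2$. We take $\tilde q=p^{(r)}-k(p^{(r)})^2$ and $\tilde u=(\tilde q,\tilde q_t)$.

As long as $\|u\|_{5/2}\le\kappa$, set $d=q-\tilde q$ and
$$E=\tfrac12|d_t|_{-1}^2+\int_\Omega\big(\Phi(q)-\Phi(\tilde q)-P(\tilde q)d\big)m\,dx,\qquad\Phi(q)=\int_0^qP.$$
This quantity is comparable to $\|u-\tilde u\|_{1/2}^2$. Testing the difference of the equations with $A^{-1}d_t$ yields
$$
\begin{aligned}
E'+b\langle P'(q)d_t,d_t\rangle={}&\langle\tilde q_t,P(q)-P(\tilde q)-P'(\tilde q)d\rangle\\
&-b\langle(P'(q)-P'(\tilde q))\tilde q_t,d_t\rangle-\langle\tilde\rho,A^{-1}d_t\rangle.
\end{aligned}\tag{3.1}
$$
Hence $E'\lesssim E+|\tilde\rho|_0^2$, and $\|u-\tilde u\|_{1/2}\lesssim\varepsilon^{r+1}$. Proposition 3.2 gives the stated bound. By (2.4), it implies $\|u\|_{5/2}\lesssim\varepsilon$, so the solution continues up to $t=1$. ∎

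## 4. An almost invariant manifold

From now on through Section 6, we assume (D). Set $\Lambda=\varepsilon^{-\eta}$, and call the modes with $\omega_j\le\Lambda$ *low*. Let $\Pi$ be the projection onto these modes and $\Pi^\perp=I-\Pi$. On the range of $\Pi$, we use the coordinates
$$z_j=q_j-\mathrm iv_j/\omega_j,\qquad q_j=\langle q,\varphi_j\rangle,\quad v_j=\langle v,\varphi_j\rangle,$$
and the norm $|z|=\|z\|_{1/2}$. The operator $Lg=D_zg\cdot\mathcal Az$ multiplies the monomial $z^\alpha\bar z^\beta$ by $\mathrm i\nu$, where $\nu=\omega\cdot(\alpha-\beta)$.

**Choice of parameters.** In expressions $\Lambda^C$, the exponent may change from line to line and may depend on $r$, but not on $\eta$ or $K$. Only finitely many such exponents enter the final estimates. We choose $\eta$ so that all of them satisfy $\Lambda^C\le\varepsilon^{-1/2}$. We then fix $K\ge r/\eta$ and $s=3r+K$. We abbreviate $\varepsilon'=\Lambda^C\varepsilon$.

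A polynomial or formal power series is *tempered* if each coefficient is $O(\Lambda^C)$, with $C$ allowed to depend on the degree. There are $O(\Lambda^n)$ low modes. Products and derivatives of tempered series are therefore tempered.

For a function $G(z,b)$ with values in $\Pi^\perp W$, define
$$U=z+G,\qquad\Theta=\Pi^\perp-D_zG\,\Pi,\qquad\mathcal R=\Theta X_b(U).$$
Note that $\Theta=I-D_zU\,\Pi$. The residual $\mathcal R$ measures how far the graph of $G$ is from being invariant.

**Proposition 4.1.** *There is a real tempered polynomial $G(z,b)$ of degree at most $r$, vanishing to second order in $z$, such that*
$$\|D_z^i\mathcal R(z,b)\|_{W_0}\lesssim\Lambda^C\varepsilon^{r+1-i}\qquad\text{for }|z|\lesssim\varepsilon,\ i\ge0. \tag{4.1}$$
*The exponent $C$ does not depend on $i$. The map $G(\cdot,0)$ commutes with the reflection $\varrho(q,v)=(q,-v)$.*

*Proof.* We expand in $(z,b)$, counting $b$ as a variable of degree one with $Lb=0$. The part of degree $i\ge2$ of $\mathcal R$ is $(\mathcal A-L)G_i+R_i$. Here $R_i$ is determined by $G_2,\dots,G_{i-1}$, takes values in $\Pi^\perp W_0$, and vanishes to second order in $z$.

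For each monomial, we must invert $\mathcal A-\mathrm i\nu$, where $|\nu|\le i\Lambda$. Its inverse maps $\Pi^\perp W_0$ to $\Pi^\perp W$ with norm at most
$$C\Lambda^C\sup_{\omega_j>\Lambda}\frac{\lambda_j}{|\lambda_j-\nu^2|}.$$
The quotient is bounded when $\omega_j>2i\Lambda$. For the other $j$, it is $O(\Lambda^C)$ by (D), because $\omega_j$ does not occur in $\nu$.

We obtain a unique tempered formal solution of $\mathcal R=0$. By uniqueness, it is real, and at $b=0$ it commutes with $\varrho$, since $X_0\circ\varrho=-\varrho X_0$. Truncate it at degree $r$. The resulting $\mathcal R$ is holomorphic and $O(\Lambda^C)$ on a complex ball of radius $\theta\Lambda^{-C}$, and it vanishes to order $r+1$ at the origin. Cauchy's estimates give (4.1). ∎

We decompose the solution as
$$u=U(z,b)+w,\qquad z=\Pi u.$$
The time regularity of the pulse forces $w$ to be very small when the excitation ends.

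**Proposition 4.2.** *We have $\|w(1)\|_{5/2}\lesssim b^{-30}\varepsilon^r$.*

*Proof.* Decompose $\tilde u=U(\tilde z,b)+\tilde w$ in the same way on $[1,2]$, where $f=0$. By the chain rule, $\|\tilde w\|_{C^KW}\lesssim\varepsilon$. Since $\tilde w_t=\Theta\tilde u_t$, we have
$$\tilde w_t=\mathcal A\tilde w+M\tilde w+h,$$
where
$$M=\Theta\int_0^1DX_b(U+\tau\tilde w)\,d\tau-\mathcal A,\qquad h=\mathcal R+\Theta(0,\tilde\rho).$$
The operator $M:\Pi^\perp W\to\Pi^\perp W_0$ and its first $K$ time derivatives have norm $O(\varepsilon')$. Here we use $b\le\varepsilon$. By (4.1), $\|h\|_{C^KW_0}\lesssim\Lambda^C\varepsilon^{r+1}$.

Put $[w]=|w^q|_2+\Lambda^{-1}|w^v|_2$. Since $\mathcal A^{-1}w=(-A^{-1}w^v,w^q)$, on the high modes we have
$$[\mathcal A^{-1}w]\le\Lambda^{-1}[w],\qquad[\mathcal A^{-1}h]\lesssim\|h\|_{W_0}.$$
Differentiate the equation in time and apply $\mathcal A^{-1}$. The quantities $N_j=\sum_{i\le j}[\partial_t^i\tilde w(1)]$ then satisfy
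$$N_j\lesssim\Lambda^{-1}N_{j+1}+\varepsilon'N_j+\Lambda^C\varepsilon^{r+1}\qquad(j<K).$$
Absorbing the middle term and iterating gives $N_0\lesssim\Lambda^{-K}\varepsilon+\Lambda^C\varepsilon^{r+1}$. Thus $\|\tilde w(1)\|_W\lesssim\varepsilon^r$. Proposition 3.3 and the bound $\|D_zG\|\lesssim\varepsilon'$ finish the proof. ∎

## 5. Energy analysis transverse to the manifold

Write $U_0(z)=U(z,0)$. The inviscid vector field along the manifold and the transverse linearization are
$$F(z)=\Pi X_0(U_0),\qquad\mathcal N(z)=\Theta(z,0)DX_0(U_0)\big|_{\operatorname{ran}\Pi^\perp}.$$
We let $D_Fg=D_zg\cdot F$. On the high modes, we introduce two classes of operators:

- $\mathcal O^0$ consists of the operators bounded on $Y^\sigma$ for every $|\sigma|<3/2$.
- $\mathcal O^1$ consists of the operators bounded from $Y^{\sigma+1/2}$ to $Y^{\sigma-1/2}$ for every $|\sigma|<1$.

Temperedness refers to each of these operator norms separately. The class $\mathcal O^0$ is an algebra, closed under adjoints in $Y^0$, and $\mathcal O^0\mathcal O^1\mathcal O^0\subset\mathcal O^1$. By (2.2), $\mathcal N$ is tempered in $\mathcal O^1$.

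The first proposition recovers the derivative lost by the quasilinear term.

**Proposition 5.1.** *Let $\nu$ be a sum of at most $i$ low frequencies with signs, and let $E\in\mathcal O^1$ be tempered. Then*
$$BZ+ZB+\nu Z=E$$
*has a unique solution $Z\in\mathcal O^0$, and this solution is tempered.*

*Proof.* In the eigenbasis, the equation reads $(\omega_j+\omega_l+\nu)Z_{jl}=E_{jl}$. Let $\chi$ be the projection onto the modes $\Lambda<\omega_j\le2i\Lambda$. For the finite block $\chi E\chi$, the divisors are at least $\theta\Lambda^{-C}$ in modulus by (D).

For each of the blocks $E'=(1-\chi)E$ and $E'=\chi E(1-\chi)$, attach $\nu$ to the side containing $1-\chi$. The equation becomes $B_1Z+ZB_2=E'$, where $B_1,B_2$ are positive functions of $B$, comparable to $B$. Its solution is
$$Z=\int_0^\infty e^{-tB_1}E'e^{-tB_2}\,dt.$$
Given $|\sigma|<3/2$, choose $|\sigma'|<1$ such that $a=\sigma'+\frac12-\sigma\in(0,1)$. Then
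$$|(Zw_1,w_2)_0|\lesssim\Lambda^C\int_0^\infty\|B^ae^{-tB_2}w_1\|_\sigma\,\|B^{1-a}e^{-tB_1}w_2\|_{-\sigma}\,dt.$$
The spectral theorem gives
$$\int_0^\infty t^{2a-1}\|B^ae^{-tB_2}w_1\|_\sigma^2\,dt\lesssim\|w_1\|_\sigma^2,$$
and the analogous bound with exponent $1-a$. The claim follows by the Cauchy–Schwarz inequality. ∎

**Proposition 5.2.** *There is a tempered polynomial $S(z)$ with values in the symmetric elements of $\mathcal O^0$ such that $S(0)=I$ and, for $|z|\lesssim\varepsilon$,*
$$\big|\big((D_FS+\mathcal N^*S+S\mathcal N)w,w\big)_0\big|\lesssim\Lambda^C\varepsilon^r\|w\|_{1/2}^2. \tag{5.1}$$

*Proof.* We first work with the untruncated formal series of Proposition 4.1 at $b=0$. For these series, $X_0(U_0)=DU_0\,F$ holds exactly.

**The symplectic form.** Let $J_0(q,v)=(B^{-1}v,-Bq)$. Then $J_0^2=-I$, $J_0^*=-J_0$, and $\mathcal A=BJ_0$. Set $\varpi(u_1,u_2)=(J_0u_1,u_2)_0$. The form
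$$\varpi(DX_0(U_0)u_1,u_2)=-\langle P'(U_0^q)q_1,q_2\rangle-\langle v_1,A^{-1}v_2\rangle$$
is symmetric. Consequently, with $\nabla=D_F-DX_0(U_0)$,
$$D_F\varpi(u_1,u_2)=\varpi(\nabla u_1,u_2)+\varpi(u_1,\nabla u_2). \tag{5.2}$$

Call a series $DU_0\,\zeta$ *tangent* if $\zeta(z)$ takes values in the low modes. Differentiating the invariance identity gives
$$\nabla(DU_0\,\zeta)=DU_0(D_F\zeta-DF\,\zeta).$$
Thus $\nabla$ preserves tangent series.

For a high-mode vector $w$, let $Rw=w-DU_0\,\zeta$ be $\varpi$-orthogonal to all tangent series. This determines $\zeta$ as a tempered series, since $\varpi$ is nondegenerate on the low modes. Define $M(z)$ on the high modes by
$$(Mw_1,w_2)_0=\varpi(Rw_1,Rw_2).$$
Then $M(0)=J_0$. The other coefficients of $M$ map $Y^{-5/2}$ to $Y^{5/2}$, because $DU_0$ takes values in $W$. In particular, $M$ is tempered in $\mathcal O^0$.

The kernel of $\Theta$ consists of the tangent series. Hence, for constant $w$, we have $\Theta\nabla Rw=-\mathcal Nw$, and $\nabla Rw+R\mathcal Nw$ is tangent. Equation (5.2) now gives
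$$D_FM+\mathcal N^*M+M\mathcal N=0. \tag{5.3}$$

**The complex structure.** We construct a series $J=J_0+J_1+\cdots$, tempered in $\mathcal O^0$, such that
$$J^2=-I,\qquad D_FJ-[\mathcal N,J]=0. \tag{5.4}$$
Suppose that $J_{<i}$ solves these equations through degree $i-1$. Let $E_1\in\mathcal O^0$ and $E_2\in\mathcal O^1$ be the respective defects of degree $i$. With $\mathcal L=L-[\mathcal A,\cdot]$, we need
$$J_0J_i+J_iJ_0=-E_1,\qquad\mathcal LJ_i=-E_2.$$
Since $J_{<i}$ commutes with $J_{<i}^2+I$, the defect $E_1$ commutes with $J_0$. Applying the derivation $D_F-[\mathcal N,\cdot]$ to $J_{<i}^2+I$ shows that
$$\mathcal LE_1=J_0E_2+E_2J_0.$$
Split $E_2=E_2^c+E_2^a$ into the parts commuting and anticommuting with $J_0$. Then $J_i^c=\frac12J_0E_1$ solves the first equation, and $\mathcal LJ_i^c=-E_2^c$.

It remains to find an anticommuting $J_i^a$ with $\mathcal LJ_i^a=-E_2^a$. For a single monomial, this equation has the form
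$$\mathrm i\nu Z-J_0(BZ+ZB)=E.$$
Project it from the left onto the eigenspaces $J_0=\pm\mathrm i$ and apply Proposition 5.1. By uniqueness, the resulting $J_i^a$ is real and anticommutes with $J_0$. This completes the induction.

By (5.3) and (5.4), the series $J^*M$ solves (5.3), and its constant term is $I$. Let $S$ be its symmetric part, truncated at degree $r$. Truncating $G$ does not change $\mathcal N$ or $F$ below degree $r$. The left side of (5.1) therefore vanishes to order $r$ in $z$, and Cauchy's estimates prove the claim. ∎

We now restore the damping and the nonlinear terms.

**Proposition 5.3.** *Suppose that $|z|\lesssim\varepsilon$ and $\|w\|_{5/2}\le b\varepsilon$ on $[1,T]$. Then, on this interval,*
$$z_t=F(z)+b\mathcal Dz+O(\Lambda^Cb\varepsilon^2) \tag{5.5}$$
*and*
$$\|w(t)\|_0\lesssim\|w(1)\|_1+b^{-1}\varepsilon^r. \tag{5.6}$$

*Proof.* We have $\|U\|_W\lesssim\varepsilon'$ and $\|U-U_0\|_W\lesssim\Lambda^Cb\varepsilon^2$. Projecting (2.3) onto the low modes gives (5.5). For the transverse part,
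$$w_t=\mathcal R+\Theta\big(X_b(u)-X_b(U)\big),\qquad\|\mathcal R\|_{W_0}\lesssim\varepsilon^r.$$
We write the difference in two ways:
$$
\begin{aligned}
X_b(u)-X_b(U)&=DX_0(U_0)w+b\mathcal Dw-(0,A(g_1+g))\\
&=\mathcal Aw+b\mathcal Dw-(0,A(g_2+g)),
\end{aligned}\tag{5.7}
$$
where
$$
\begin{aligned}
g_1&=P(q)-P(U^q)-P'(U_0^q)w^q,\qquad g_2=P(q)-P(U^q)-w^q,\\
g&=b(P'(q)-1)w^v+b(P'(q)-P'(U^q))U^v.
\end{aligned}
$$
The terms $g_1$ and $g_2$ are products of $w^q$ with functions of $V^2$ norm $O(b\varepsilon')$ and $O(\varepsilon')$, respectively. Put $\mathfrak d^2=\|w\|_1^2+b^2|w^v|_{1/2}^2$. By (2.2),
$$|g_1+g|_{-1/2}\lesssim b\varepsilon'\mathfrak d,\qquad|g_2+g|_{1/2}\lesssim\varepsilon'\mathfrak d.$$
Moreover, $\Theta(z,b)-\Theta(z,0)$ factors through $\Pi$ and has norm $O(b\varepsilon')$ into $W$. It follows that
$$w_t=\mathcal Nw+b\mathcal Dw+e,\qquad\|e\|_{-1}\lesssim b\varepsilon'\mathfrak d+\varepsilon^r, \tag{5.8}$$
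$$w_t=\mathcal Aw+b\mathcal Dw+\tilde e,\qquad|\tilde e^q|_2+|\tilde e^v|_{-3/2}\lesssim\varepsilon'\mathfrak d+\varepsilon^r. \tag{5.9}$$

Consider first $\mathcal E_0=(S(z)w,w)_0$. We have $S-I=O(\varepsilon')$ on both $Y^0$ and $Y^1$, and $z_t-F=O(b\varepsilon')$. Equations (5.1) and (5.8), together with $\varepsilon^{r-1}\le b$, yield
$$\mathcal E_0'\le-2b|w^v|_{-1/2}^2+Cb\varepsilon'\mathfrak d^2+C\varepsilon^r\mathfrak d.$$
To recover dissipation of the remaining components, we introduce
$$\mathcal E_1=b\langle w^v,B^{-1}w^q\rangle+\tfrac{b^2}2|w^q|_{1/2}^2+b^2\|w\|_1^2.$$
By (5.9),
$$\mathcal E_1'\le b|w^v|_{-1/2}^2-b|w^q|_{1/2}^2-2b^3|w^v|_{1/2}^2+Cb\mathfrak d(\varepsilon'\mathfrak d+\varepsilon^r).$$
The sum $\mathcal E=\mathcal E_0+\mathcal E_1$ satisfies $\frac14\|w\|_0^2\le\mathcal E\lesssim\|w\|_1^2$. Adding the two inequalities and absorbing the small terms gives
$$\mathcal E'+\tfrac b2\mathfrak d^2\lesssim b^{-1}\varepsilon^{2r}.$$
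Since $\mathcal E\lesssim\mathfrak d^2$, this proves (5.6). ∎

## 6. Global existence and uniform bounds

We denote the modal energies by $E_j=\langle p_t,\varphi_j\rangle^2+\lambda_j\langle p,\varphi_j\rangle^2$.

**Theorem 6.1.** *Let $\Omega\subset\mathbb R^n$, $n\le3$, be a bounded $C^2$ domain, let $k\in\mathbb R$, and assume (D). For every $\delta\in(0,1)$, there are $s\in\mathbb N$ and $b_0,C,\theta>0$ with the following property. Suppose that*
$$0<b\le b_0,\qquad b\le\varepsilon\le b^\delta,\qquad\operatorname{supp}f\subset[0,1],\qquad\|f\|_{C^s(\mathbb R;L^2)}\le\varepsilon.$$
*Then (2.1) has a unique global strong solution. For all $t\ge0$,*
$$\|p(t)\|_{H^2}+\|p_t(t)\|_{H^1}\le C\varepsilon,\qquad\|p(t)\|_{H^1}+\|p_t(t)\|_{L^2}\le C\varepsilon e^{-\theta bt}. \tag{6.1}$$
*Furthermore, for all $t\ge1$,*
$$\sum_{j\ge1}\big|E_j(t)-e^{-b\lambda_j(t-1)}E_j(1)\big|\le C\varepsilon^{5/2}. \tag{6.2}$$

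*Proof.* **Global existence.** By Propositions 3.3 and 4.2 and (2.4), the solution exists on $[0,1]$, with $\|u\|_{5/2}\lesssim\varepsilon$ and $\|w(1)\|_{5/2}\lesssim b\varepsilon^3$. Let $[1,T]$ be any interval on which
$$\|u\|_{5/2}\le\kappa,\qquad\|w\|_{5/2}\le b\varepsilon. \tag{6.3}$$
Identity (3.1), with $\tilde q=0$ and $\tilde\rho=0$, gives $E'=-b\langle P'(q)v,v\rangle$. We also have
$$\frac d{dt}\langle v,A^{-1}q\rangle=|v|_{-1}^2-\langle P(q),q\rangle-b\langle P'(q)v,q\rangle.$$
Adding a small multiple of $b$ times this identity shows that
$$\|u(t)\|_{1/2}\lesssim\varepsilon e^{-\theta bt}. \tag{6.4}$$
In particular, $|z|\lesssim\varepsilon$, and Proposition 5.3 yields $\|w\|_0\lesssim b^{-30}\varepsilon^r$.

We apply Proposition 3.2 to $\hat u=U(z(t),b)$. Its residual is
$$\rho=-\mathcal R+D_zU\,\Pi\big(X_b(u)-X_b(U)\big).$$
By (5.7) and (2.2), $\|\rho\|_{W_0}\lesssim\varepsilon^r+\Lambda^C\|w\|_0$. Therefore
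$$\|w\|_{5/2}\lesssim b^{-60}\varepsilon^{r-1}\le b\varepsilon^3,\qquad\|u\|_{5/2}\lesssim\varepsilon^{1/2}.$$
For small $b$, these bounds strictly improve (6.3), independently of $T$. Continuity and Proposition 3.1 give global existence.

**Modal energies.** For each low mode, there is a tempered polynomial $I_j=|z_j|^2+O(|z|^3)$, even under $\varrho$, such that $D_FI_j$ vanishes to order $r+1$. To see this, suppose that the terms of degree less than $i$ have been chosen. Since $F\circ\varrho=-\varrho F$, the defect of degree $i$ is odd under $\varrho$. The reflection interchanges $z$ and $\bar z$, so the defect contains no monomial $z^\alpha\bar z^\alpha$. On all other monomials, (D) allows us to invert $L$ with a loss of $\Lambda^C$. The resulting correction is even.

Equation (5.5) now gives
$$I_j'=-2bv_j^2+O(\Lambda^Cb\varepsilon^3),\qquad(q_jv_j)'=v_j^2-\lambda_jq_j^2+O(\Lambda^C\varepsilon^3).$$
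Thus $\tilde I_j=I_j+bq_jv_j=|z_j|^2+O(\Lambda^C\varepsilon^3)$ satisfies
$$\tilde I_j'=-b\lambda_j\tilde I_j+O(\Lambda^Cb\varepsilon^3).$$
Integration shows that, uniformly for $t\ge1$,
$$|z_j(t)|^2=e^{-b\lambda_j(t-1)}|z_j(1)|^2+O(\Lambda^C\varepsilon^3). \tag{6.5}$$
Multiplying by $\lambda_j^2$ and summing gives $\|\Pi u\|_{5/2}\lesssim\varepsilon$. For the high modes, we have $\|\Pi^\perp u\|_{5/2}=\|G+w\|_{5/2}\lesssim\Lambda^C\varepsilon^2$. This proves the first bound in (6.1). The second follows by interpolation with (6.4).

Finally, $(p,p_t)-u=O(\varepsilon^2)$ in $Y^{3/2}$. Multiplying (6.5) by $\lambda_j$, summing, and using the bound for the high modes proves (6.2). ∎

**Remark 1 (Initial data).** The theorem extends to the unforced problem with compatible data. Suppose that $|p_j|_2\le\varepsilon$ for $0\le j\le s+2$, and that $\hat p(t)=\sum p_jt^j/j!$ solves the homogeneous equation up to $O(t^{s+1})$ in $L^2$. Multiply $\hat p(t-1)$ by a cutoff equal to zero near $t=0$ and to one near $t=1$. The result solves (2.1) on $[0,1]$ with a source whose extension by zero has $C^s$ norm $O(\varepsilon)$. Taking $s$ from the theorem for $\delta/2$, we obtain its conclusions for the initial data $(p_0,p_1)$.

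**Remark 2 (A resonant medium).** The theorem is false without a condition on the frequencies. Let $k\ne0$, $\Omega=(0,1)$, and $c=(1+x)^2$. With $y=x/(1+x)$, the eigenfunctions are proportional to $(1+x)\sin(2\pi jy)$. Hence $\omega_2=2\omega_1$. The coefficient $\langle\varphi_1^2,\varphi_2\rangle$ is a nonzero multiple of
$$\int_0^{1/2}\frac{\sin^2(2\pi y)\sin(4\pi y)}{1-y}\,dy<0.$$
Take $b=\varepsilon$ and a pulse proportional to $\varphi_1$ with $|z_1(1)|\asymp\varepsilon$. If (6.1) and (6.2) held, all other modes would remain $O(\varepsilon^{5/4})$ in energy norm, and
$$z_1'=\mathrm i\omega_1z_1+O(\varepsilon^2),\qquad z_2'=\mathrm i\omega_2\big(z_2+k\langle\varphi_1^2,\varphi_2\rangle q_1^2\big)+O(\varepsilon^{9/4}).$$
For small fixed $\theta$, resonance would then give $|z_2(1+\theta/\varepsilon)|\gtrsim\theta\varepsilon$, a contradiction.

## 7. Almost every medium is non-resonant

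After a dilation, we may assume that $\overline\Omega\subset(-\pi,\pi)^n$. Let $(e_a)_{a\ge1}$ be the real trigonometric basis, normalized in $L^\infty$ and ordered by increasing frequency. Fix a positive function $m_0\in C^2(\mathbb T^n)$, an exponent $\beta\ge4$, and $\vartheta>0$ with $\vartheta\sum a^{-\beta}<\min m_0$. We consider
$$c^{-2}=m=m_0+\vartheta\sum_{a\ge1}a^{-\beta}g_ae_a, \tag{7.1}$$
where the $g_a$ are independent and uniformly distributed in $[-1,1]$. These functions $m$ are uniformly positive and uniformly bounded in $C^2$. The perturbation can be made arbitrarily small, and of any finite smoothness.

**Theorem 7.1.** *Almost every medium (7.1) satisfies (D). In particular, Theorem 6.1 holds almost surely, simultaneously for all $\delta\in(0,1)$.*

*Proof.* Equip $H^1_0$ with the Dirichlet inner product, and let $T(h)u=(-\Delta)^{-1}(hu)$. The operator $T(m)$ is compact, self-adjoint, and linear in $m$. Its eigenvalues are $\mu_j=1/\lambda_j$. Let $u_j$ be corresponding eigenfunctions, orthonormal in $H^1_0$. Then
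$$\int mu_j^2=\mu_j\gtrsim j^{-2},\qquad\|u_j\|_{L^\infty}\lesssim\|\Delta u_j\|_{L^2}\lesssim j.$$

**Eigenvalue gaps.** We first prove that
$$\mathbb P(\mu_j-\mu_{j+1}\le\alpha)\lesssim j^C\alpha. \tag{7.2}$$
The function $\psi=(u_j+\mathrm iu_{j+1})^2$, extended by zero, satisfies $\|\psi\|_{L^2}\gtrsim j^{-2}$ and $\|\psi\|_{H^1}\lesssim j$. By Parseval's identity, some $a\lesssim j^C$ satisfies
$$o_a:=\vartheta a^{-\beta}\Big|\int e_a\psi\Big|\ge o_*:=\theta j^{-C}.$$
The number $o_a$ is the oscillation of $u\mapsto\vartheta a^{-\beta}\int e_au^2$ on the unit circle of $\operatorname{span}(u_j,u_{j+1})$.

Let $\Sigma(g_a)=\mu_1+\dots+\mu_j$, with the other variables fixed. By Ky Fan's principle, $\Sigma$ is the supremum of the traces of $T(m)$ over subspaces of dimension $j$. This formula extends $\Sigma$ to a convex function on $\mathbb R$ with Lipschitz constant $O(j)$. Its second difference
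$$d_t=\Sigma(g_a+t)+\Sigma(g_a-t)-2\Sigma(g_a)$$
is nonnegative, and integration in $g_a$ gives $\mathbb Ed_t\lesssim jt^2$.

Suppose that $\mu_j-\mu_{j+1}\le\alpha$. Use the trial spaces $\operatorname{span}(u_1,\dots,u_{j-1},u)$, with $u$ at the two extrema on the above circle. They give $d_t\ge to_a-2\alpha$. Take $t=4\alpha/o_*$, apply Markov's inequality, and sum over $a$. This proves (7.2).

Consequently, for a fixed $C_1$, the event
$$\mathcal G_N=\{\mu_j-\mu_{j+1}\ge N^{-C_1}\text{ for all }j\le N\}$$
satisfies $\mathbb P(\mathcal G_N^c)\lesssim N^{-2}$.

Fix $r$ and $l\in\mathbb Z^N$ with $0<|l|_1\le r$. Set
$$F_i=\sum_{j\le N}l_j\mu_j^{-i-1/2},\qquad0\le i<r.$$
Our aim is to bound $F_0$ from below. On $\mathcal G_N$, the Vandermonde determinant for the at most $r$ relevant eigenvalues gives
$$\max_{i<r}|F_i|\gtrsim N^{-C}. \tag{7.3}$$
Analytic perturbation theory also shows that, near a point of $\mathcal G_N$, the $F_i$ are holomorphic in $m$ on an $L^\infty$ ball of radius $\theta N^{-C_1}$. On half this ball, their derivatives of order at most three are $O(N^C)$.

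**A second variation.** Write $\partial_a=\partial/\partial g_a$. We claim that, on $\mathcal G_N$ and for every integer $\xi\ge1$,
$$|F_{i+1}|\lesssim N^C\xi^{-1/2}+\xi^C\max_{a,a'\le C\xi^n}|\partial_a\partial_{a'}F_i|. \tag{7.4}$$
Let $\chi$ be the Fejér mean of order $\xi$ of $\sqrt m$. Then $\|\chi\|_{C^2}\lesssim1$ and $\|\chi-\sqrt m\|_\infty\lesssim\xi^{-1/2}$. We vary $m$ in the direction
$$h=\xi\chi e,\qquad e=\sqrt2\cos(\xi x_1).$$
For $j\le N$, put $v=\chi u_j$ and $y=T(h)u_j$. The identity
$$\xi^2ev=-\Delta(ev)+2\operatorname{div}(e\nabla v)-e\Delta v$$
gives $y=\xi^{-1}ev+O_{H^1}(N/\xi)$. Since $\int\cos(2\xi x_1)v^2=O(1/\xi)$, we obtain
$$\|y\|_{L^2}\lesssim N/\xi,\qquad\|\nabla y\|_{L^2}^2=\mu_j+O(N^C\xi^{-1/2}).$$

Let $y_a=(y,u_a)_{H^1_0}$, so that $\sum\mu_ay_a^2=\int my^2\lesssim N^2/\xi^2$. The first two derivatives of $\mu_j$ in the direction $h$ are $\dot\mu_j=y_j=O(N^C/\xi)$ and
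$$\ddot\mu_j=2\sum_{a\ne j}\frac{y_a^2}{\mu_j-\mu_a}=\frac2{\mu_j}\sum_{a\ne j}\Big(y_a^2+\frac{\mu_ay_a^2}{\mu_j-\mu_a}\Big)=2+O(N^C\xi^{-1/2}).$$
It follows that
$$D^2F_i[h,h]=-(2i+1)F_{i+1}+O(N^C\xi^{-1/2}).$$
The function $h$ is a trigonometric polynomial of degree at most $2\xi$. Its coordinates with respect to the functions $\vartheta a^{-\beta}e_a$ therefore have $\ell^1$ norm $O(\xi^C)$. This proves (7.4).

**Sublevel sets.** Let $H$ be either $F_i$ or one of its first partial derivatives. For $0<\alpha_2\le1$,
$$\mathbb P\big(\mathcal G_N,\ |H|\le\alpha_1,\ |\partial_aH|\ge\alpha_2\big)\lesssim N^C\alpha_1/\alpha_2^2. \tag{7.5}$$
Indeed, fix the other variables and divide $[-1,1]$ into intervals of length comparable to $\theta\alpha_2N^{-C}$. On each interval meeting the event, $|\partial_aH|\ge\alpha_2/2$. Such an interval contributes length at most $4\alpha_1/\alpha_2$.

Given $M>0$, choose $\xi$ in (7.4) to be a sufficiently large power of $N$. For large $N$, the inequality $|F_{i+1}|\ge N^{-M}$ then forces $|\partial_a\partial_{a'}F_i|\ge N^{-M_1}$ for one of at most $N^{M_1}$ pairs $(a,a')$. Here $M_1$ does not depend on $N$ or $l$.

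Apply (7.5) first to $\partial_aF_i$ and then to $F_i$, taking the thresholds to be sufficiently high powers of $1/N$. We conclude that there is $M'\ge M$ such that
$$\mathbb P\big(\mathcal G_N,\ |F_i|\le N^{-M'},\ |F_{i+1}|\ge N^{-M}\big)\lesssim N^{-M}.$$
Start with an exponent $M\ge r+2$ larger than the one in (7.3), and use this estimate for $i=r-2,\dots,0$. Outside the exceptional events, sufficient smallness of $F_0$ would imply $|F_i|\le N^{-M}$ for every $i<r$, contrary to (7.3). Hence, for some $\tau$,
$$\mathbb P\big(\mathcal G_N,\ |F_0|\le N^{-\tau}\big)\lesssim N^{-r-2},$$
uniformly in $l$.

There are $O(N^r)$ vectors $l$. The Borel–Cantelli lemma gives (D) for all sufficiently large $N$, almost surely. Decreasing $\gamma$ covers the remaining $N$, and intersecting over $r$ completes the proof. ∎

## Conclusion

On every bounded $C^2$ domain of dimension at most three, and for almost every speed of sound, the state of rest of the Westervelt equation is stable under sufficiently regular excitations whose amplitude is any positive power of the damping. The waves remain regular and dissipate on the viscous time scale, even though the acoustic Reynolds number tends to infinity.

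The required time regularity and the bound $b_0$ depend on $\delta$ and on the medium. The argument does not cover $b=0$ or damping smaller than every power of the amplitude. Whether (D) holds for a particular homogeneous cavity is a separate arithmetic question.
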